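\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\O{{\mathcal O}}
\def\N{{\rm N}}
\def\fa{{\mathfrak a}}
\def\fb{{\mathfrak b}}
\def\fm{{\mathfrak m}}
\def\fu{{\mathfrak u}}

\begin{document}

\title{Unit equations in four unknowns with exponentially many solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For fixed $k$, the equation $x_1+\cdots+x_k=1$ has at most exponentially many nondegenerate solutions in a multiplicative group of rank $r$. We prove that this order of growth is attained for every $k\geq 4$, by groups of real algebraic numbers. The same holds for $S$-units in terms of $|S|$. An exponential lower bound was previously known for sufficiently large $k$; for $k=4$ the known bound was $\exp(r^{3/4-o(1)})$. The proof combines towers of number fields in which many primes have residue degree at most $2$ with a congruence argument of Konyagin and Soundararajan.
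\end{abstract}

\maketitle

\tableofcontents

Let $k\geq 2$, let $\Gamma$ be a subgroup of $\C^\times$ of finite rank, and consider the equation
\begin{equation}\label{eq:unit}
x_1+\cdots+x_k=1,\qquad x_1,\dots,x_k\in\Gamma .
\end{equation}
A solution is \emph{nondegenerate} if no nonempty subsum of the left side is zero. Write $A(k,r)$ for the largest possible number of nondegenerate solutions when $\Gamma$ has rank at most $r$. Evertse, Schlickewei and Schmidt \cite{ESS} proved that $\log A(k,r)\ll_k r$ for $r\geq1$. We determine the true order of growth in $r$ for all $k\geq4$.

\smallskip

More precisely, we prove three statements.
\begin{enumerate}
\item[$(i)$] There is an absolute constant $c>0$ such that $A(k,r)\geq e^{cr}$ for every $k\geq 4$ and all $r\geq r_0(k)$. Thus $\log A(k,r)\asymp_k r$. The groups can be taken inside $\R^\times$.
\item[$(ii)$] For every $k\geq4$ and all large $s$, there are a totally real number field and a set $S$ of $s$ places for which \eqref{eq:unit} has at least $e^{c_ks}$ nondegenerate solutions in $S$-units, with $c_k>0$. So the dependence on $s$ in Evertse's bound \cite{Evertse}, which is uniform in the field, cannot be improved beyond the base of the exponential.
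\item[$(iii)$] If the right side of \eqref{eq:unit} may be chosen freely, one fixed finite set of rational primes suffices: it is enough to invert these primes in suitable fields of growing degree.
\end{enumerate}
The cases $k=2$ and $k=3$ are not settled here; see \S\ref{section:comments}.

\medskip

The known upper bounds are all exponential in the rank. For $k=2$ this is the theorem of Beukers and Schlickewei \cite{BS}. For general $k$, Amoroso and Viada \cite{AV} obtained
$$A(k,r)\leq (8k)^{4k^4(k+kr+1)}.$$
(Their theorem is stated for subgroups of $(\C^\times)^k$, and we have applied it to $\Gamma^k$.)

The classical lower bounds use rational numbers with small prime factors, and are subexponential. Erd\H{o}s, Stewart and Tijdeman \cite{EST} obtained $\log A(2,r)\geq r^{1/2-o(1)}$ by selecting a popular difference of two such numbers. Evertse, Moree, Stewart and Tijdeman \cite{EMST} extended this to $\log A(k,r)\geq r^{1-1/k-o(1)}$. For $k=2$, Konyagin and Soundararajan \cite{KS} raised the exponent to $2-\sqrt2$ by first forcing the difference to be divisible by a third number with small prime factors.

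In 2026, Bloom, Sawin, Schildkraut and Zhelezov \cite{BSSZ} obtained exponential lower bounds for equations in sufficiently many unknowns, using number fields of large degree and bounded root discriminant. To our knowledge, no exponential lower bound has been published for small $k$. The table lists lower bounds for $\log A(k,r)$.

\medskip
\begin{center}
\begin{tabular}{l|c|c|c}
Unknowns & \cite{EMST} (2003) & \cite{BSSZ} (2026) & this paper\\
\hline
$k=4$ & $r^{3/4-o(1)}$ & & $cr$\\
\hline
any $k\geq5$ & $r^{1-1/k-o(1)}$ & & $cr$\\
\hline
$k$ large enough & $r^{1-1/k-o(1)}$ & $\gg_k r$ & $cr$
\end{tabular}
\end{center}
\medskip

Our argument has two inputs. The first is an infinite tower in which all primes between $P$ and $2P$ have residue degree at most $2$, while the logarithm of the root discriminant is only $P^{1/2+o(1)}$. It is obtained by the method of Hajir, Maire and Ramakrishna \cite{HMR}, which imposes powers of Frobenius elements as relations. Towers of this kind, together with a pigeonhole argument on ideal classes, were used in the disproof of the unit distance conjecture; see \cite{Remarks} and in particular Sawin \cite{Sawin}, who works with residue degree $2$. In these towers, selecting a popular sum narrowly fails for four unknowns. The second input, a four-term version of the congruence argument of \cite{KS}, supplies the missing margin.

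\bigskip

{\bf Notations}:

\smallskip

$-$ For a number field $K$, we write $d=[K:\Q]$, $\O_K$ for the ring of integers and $\Delta_K$ for the absolute value of the discriminant. Ideals are nonzero and integral unless they are written as quotients. The norm of $\fa$ is $\N\fa$.

\smallskip

$-$ For a positive integer $M$, put $U_{K,M}=\O_K[1/M]^\times$. If $M$ has $\omega(M)$ prime factors, this group has rank less than $(\omega(M)+1)d$.

\smallskip

$-$ We also use the word nondegenerate, with the same meaning, for solutions of $x_1+\cdots+x_k=\gamma$ with $\gamma\neq0$.

\section{Towers with small residue degrees}

\subsection{Two classical results}
Both results can be found in Koch's book \cite{Koch}, in Chapters 7 and 11 respectively.

\begin{theo}[Golod--Shafarevich, Gasch\"utz, Vinberg]\label{theo:GS}
Let $G$ be a pro-$2$ group whose minimal number of generators is $n\geq1$. If $G$ has a presentation with $n$ generators and at most $n^2/4$ relations, then $G$ is infinite.
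\end{theo}

\begin{theo}[Shafarevich]\label{theo:Shafarevich}
Let $\Sigma$ be a set of $n\geq1$ primes congruent to $1$ modulo $4$. Let $G_\Sigma$ be the Galois group of the maximal totally real pro-$2$ extension of $\Q$ unramified outside $\Sigma$. Then $G_\Sigma$ has minimal number of generators $n$, and has a presentation with $n$ generators and $n$ relations.
\end{theo}

\subsection{The fields}

\begin{prop}\label{prop:tower}
Let $P$ be a sufficiently large integer. For every power of two $d\geq2$, there is a totally real field $K$ of degree $d$ such that:
\begin{enumerate}
\item[$(i)$] $\log\Delta_K\leq 2d\sqrt P\log P$;
\item[$(ii)$] for every prime $p$ with $P<p\leq 2P$, the ideal $p\O_K$ is a product of $d/2$ pairwise coprime ideals of norm $p^2$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $n=\lceil\sqrt P\rceil$ and let $\Sigma$ consist of the first $n$ primes congruent to $1$ modulo $4$. These have size $O(n\log n)$, so they are at most $P$ when $P$ is large. Let $t$ be the number of primes in $(P,2P]$. For each such prime $p$ choose a Frobenius element $F_p\in G_\Sigma$. Let $G$ be the quotient of $G_\Sigma$ by the closed normal subgroup generated by the elements $F_p^2$.

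Squares lie in the Frattini subgroup, so the minimal number of generators of $G$ is still $n$. By Theorem \ref{theo:Shafarevich}, $G$ has a presentation with $n$ generators and $n+t$ relations. Since $t=O(P/\log P)$, we have $n+t\leq n^2/4$ for large $P$. Hence $G$ is infinite by Theorem \ref{theo:GS}.

An infinite pro-$2$ group has a quotient of every order $2^j$. Let $K$ be the totally real Galois extension of $\Q$ corresponding to a quotient of $G$ of order $d$. It is unramified outside $\Sigma$ and tamely ramified at $\Sigma$. A prime $q\in\Sigma$ of ramification index $e$ therefore divides $\Delta_K$ to the power $d(1-1/e)$. This gives $\Delta_K\leq P^{nd}$, and $(i)$ follows.

A prime $p\in(P,2P]$ is unramified in $K$, with residue degree $1$ or $2$. In the second case there are $d/2$ primes above $p$, each of norm $p^2$. In the first case there are $d$ primes of norm $p$, and we multiply them in pairs.
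\end{proof}

\section{Counting lemmas}

\subsection{Ideals and small generators}

\begin{lemm}\label{lemm:ideals}
A number field of degree $d$ has at most $101^dX^{1.01}$ ideals of norm at most $X$.
\end{lemm}

\begin{proof}
The number in question is at most $X^{1.01}\zeta_K(1.01)$. Comparing Euler products gives $\zeta_K(1.01)\leq\zeta(1.01)^d\leq101^d$.
\end{proof}

The next lemma turns ideals into elements. The loss depends only on the degree and the discriminant.

\begin{lemm}\label{lemm:elements}
Let $K$ be totally real of degree $d$, and let $\mathcal A$ be a set of ideals of norm at most $V$. There are an ideal $\fb$ with $\N\fb\leq\Delta_K^{1/2}$ and a set $L\subset\O_K\setminus\{0\}$ such that:
\begin{enumerate}
\item[$(i)$] $|L|\geq|\mathcal A|/(101^d\Delta_K)$;
\item[$(ii)$] every $x\in L$ satisfies $x\O_K=\fa_x\fb$ with $\fa_x\in\mathcal A$, and $x\mapsto\fa_x$ is injective;
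\item[$(iii)$] $|\sigma(x)|\leq(V\Delta_K^{1/2})^{1/d}$ for every $x\in L$ and every embedding $\sigma:K\to\R$.
\end{enumerate}
\end{lemm}

\begin{proof}
An ideal $\fa\in\mathcal A$ is a lattice of covolume $\N\fa\cdot\Delta_K^{1/2}$ in $\R^d$. By Minkowski's theorem it contains some $x\neq0$ whose conjugates have absolute value at most $(\N\fa\cdot\Delta_K^{1/2})^{1/d}$. Choose one such $x$ for each $\fa$, and write $x\O_K=\fa\fb$. Then $\N\fb\leq\Delta_K^{1/2}$, so by Lemma \ref{lemm:ideals} there are at most $101^d\Delta_K$ possibilities for $\fb$. Keep the elements that belong to the most frequent one.
\end{proof}

\subsection{Congruences between sums of two elements}
To avoid degenerate solutions later, we need congruences in which all four elements are distinct.

\begin{lemm}\label{lemm:quadruples}
Let $L$ be a set with $\lambda\geq20$ elements, and let $\varphi$ be a map from $L$ to an abelian group $H$ with $|H|\leq\lambda^2/20$. Then there are at least $\lambda^2/20$ ordered quadruples $(a,b,a',b')$ of distinct elements of $L$ with
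$$\varphi(a)+\varphi(b)=\varphi(a')+\varphi(b').$$
\end{lemm}

\begin{proof}
Choose a maximal family of disjoint two-element subsets of $L$ on each of which $\varphi$ is constant. Let $\mu$ be its size.

Suppose that $\mu\geq\lambda/4$. Two different members $\{a,a'\}$ and $\{b,b'\}$ of the family give a quadruple as required. We obtain at least $\mu(\mu-1)\geq\lambda^2/20$ quadruples.

Suppose that $\mu<\lambda/4$. The elements not covered by the family form a set $L'$ with $|L'|>\lambda/2$, and $\varphi$ is injective on $L'$ by maximality. Let $E=\binom{|L'|}{2}$, so that $E\geq\lambda^2/10\geq2|H|$. For $h\in H$, let $\nu(h)$ count the two-element subsets $\{a,b\}$ of $L'$ with $\varphi(a)+\varphi(b)=h$. Two different subsets counted by the same $\nu(h)$ are disjoint, since $\varphi$ is injective on $L'$. The number of quadruples is therefore at least
$$\sum_{h\in H}\nu(h)(\nu(h)-1)\geq\sum_{h\in H}2(\nu(h)-1)=2(E-|H|)\geq E. \qedhere$$
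\end{proof}

\subsection{Adding an unknown}

\begin{lemm}\label{lemm:split}
Suppose that $x_1+\cdots+x_k=1$ has $T$ nondegenerate solutions in a subgroup $\Gamma$ of $\C^\times$. Then there is an integer $\beta$ with $2\leq\beta\leq2^{k+1}+1$ such that $x_1+\cdots+x_{k+1}=1$ has at least $T/2$ nondegenerate solutions in the group generated by $\Gamma$, $\beta$ and $1-\beta$.
\end{lemm}

\begin{proof}
For fixed $\beta$, the map
$$(x_1,\dots,x_k)\longmapsto(x_1,\dots,x_{k-1},\beta x_k,(1-\beta)x_k)$$
is injective and sends solutions to solutions. Start from a nondegenerate solution. A subsum of its image containing both or neither of the last two terms is a subsum of the original solution, so it is nonzero. There are $2^k$ subsums containing exactly one of the last two terms, and each vanishes for at most one value of $\beta$. Thus at least half of the $2^{k+1}$ allowed values of $\beta$ give a nondegenerate image. By averaging, some $\beta$ does so for at least half of the $T$ solutions.
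\end{proof}

\section{The unit equation}

\subsection{Main result}

\begin{theo}\label{theo:main}
There are a positive integer $M$ and constants $c_0,C_0>0$ with the following property. For every power of two $d\geq2$, there are a totally real field $K$ of degree $d$ and an element $\gamma\in K^\times$ such that:
\begin{enumerate}
\item[$(i)$] the equation $x_1+x_2+x_3+x_4=\gamma$ has at least $e^{c_0d}$ nondegenerate solutions with $x_1,\dots,x_4\in U_{K,M}$;
\item[$(ii)$] $\gamma$ has nonzero valuation at no more than $C_0d$ primes of $K$.
\end{enumerate}
\end{theo}

\subsection{Choice of parameters}\label{section:parameters}
Let $P$ be a large integer and let $K$ be the field of degree $d$ given by Proposition \ref{prop:tower}. Let $M$ be the product of the primes that are at most $17$ or lie in $(P,2P]$. Choose a multiple $w$ of $100$ with $P^{0.52}\leq w\leq2P^{0.52}$, and put
$$Y=P^{wd}.$$
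Below, $o(1)$ denotes a quantity that tends to $0$ as $P\to\infty$, \emph{uniformly in $d$}. For any absolute constant $C\geq1$ we have $C^d=Y^{o(1)}$ and $C^{wd}=Y^{o(1)}$. Since $\sqrt P/w\to0$, Proposition \ref{prop:tower} $(i)$ also gives
\begin{equation}\label{eq:disc}
\Delta_K=Y^{o(1)}.
\end{equation}

Fix the factorizations in Proposition \ref{prop:tower} $(ii)$, and call their factors \emph{blocks}. Blocks are pairwise coprime, and their norms lie in $(P^2,4P^2]$. For large $P$ there are at least $P/(2\log P)$ primes in $(P,2P]$, and so at least $Pd/(4\log P)$ blocks. Divide them into two disjoint families $\mathcal B_1$ and $\mathcal B_2$, each with at least $Pd/(10\log P)$ members.

Let $\theta\in\{1,\,0.46\}$, so that $\theta wd$ is an integer. A product of $\theta wd$ distinct blocks has norm between $Y^{2\theta}$ and $4^{wd}Y^{2\theta}=Y^{2\theta+o(1)}$. By the inequality $\binom Bj\geq(B/j)^j$, the number of such products taken from one family is at least
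$$\left(\frac{P}{10\,\theta w\log P}\right)^{\theta wd}\geq\left(\frac{P^{0.48}}{20\log P}\right)^{\theta wd}=Y^{0.48\,\theta-o(1)}.$$

\smallskip

$\bullet$ \emph{The summands.} Apply Lemma \ref{lemm:elements} to the set $\mathcal A$ of products of $wd$ distinct blocks from $\mathcal B_1$, with $V=4^{wd}Y^2$. By \eqref{eq:disc}, it gives an ideal $\fb$ of norm $Y^{o(1)}$ and a set $L$ with at least $Y^{0.48-o(1)}$ elements. For large $P$ we may discard elements so that
$$\lambda:=|L|=\lceil Y^{0.47}\rceil .$$
Distinct elements of $L$ generate distinct ideals, and the ratio of two elements of $L$ lies in $U_{K,M}$. For $a,b,a',b'\in L$, Lemma \ref{lemm:elements} $(iii)$ gives
\begin{equation}\label{eq:norm}
|\N_{K/\Q}(a+b-a'-b')|\leq4^dV\Delta_K^{1/2}=Y^{2+o(1)}.
\end{equation}

$\bullet$ \emph{The moduli.} Let $\mathcal M$ be the set of products of $0.46\,wd$ distinct blocks from $\mathcal B_2$. Since $0.48\times0.46=0.2208$, for large $P$ we have
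\begin{equation}\label{eq:moduli}
|\mathcal M|\geq Y^{0.22},\qquad\text{and}\qquad \N\fb<Y^{0.92}\leq\N\fm\leq\lambda^2/20\quad\text{for all }\fm\in\mathcal M .
\end{equation}
Every ideal in $\mathcal M$ is coprime to every ideal in $\mathcal A$.

\smallskip

$\bullet$ \emph{The cofactors.} Suppose that $z=a+b-a'-b'$ is nonzero and lies in some $\fm\in\mathcal M$, and write $z\O_K=\fm\fu$. By \eqref{eq:norm} and \eqref{eq:moduli}, for large $P$,
\begin{equation}\label{eq:cofactor}
\N\fu\leq Y^{1.08+o(1)}\leq Y^{1.09}.
\end{equation}
By Lemma \ref{lemm:ideals}, the number of ideals satisfying \eqref{eq:cofactor} is at most $101^dY^{1.1009}$. This is at most $Y^{1.11}$ for large $P$.

\smallskip

We now fix $P$, independently of $d$, so large that all of these estimates hold and that $Y^{0.01}\geq80$ for every $d\geq2$. This also fixes $w$ and $M$.

\subsection{Proof of Theorem \ref{theo:main}}
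We will find at least $Y^{0.04}$ solutions, which proves $(i)$ with $c_0=0.04\,w\log P$.

In this proof, a \emph{quadruple} is an ordered quadruple $(a,b,a',b')$ of distinct elements of $L$. Its \emph{terms} are $a,b,-a',-b'$, and $z=a+b-a'-b'$ is their sum. The four terms generate distinct ideals, so
\begin{equation}\label{eq:twoterms}
\text{no two terms of a quadruple have sum zero.}
\end{equation}

\smallskip

\emph{Case 1: at least $\lambda^2/40$ quadruples have $z=0$.}
Each of them gives a solution
$$(a/b',\ b/b',\ -a'/b')$$
of $x_1+x_2+x_3=1$ in $U_{K,M}$, which is nondegenerate by \eqref{eq:twoterms}. The solution and $b'$ together determine the quadruple, so there are at least $\lambda/40$ different solutions. Apply Lemma \ref{lemm:split} with $k=3$. Here $2\leq\beta\leq17$, so $\beta$ and $1-\beta$ lie in $U_{K,M}$. We get at least $\lambda/80\geq Y^{0.04}$ nondegenerate solutions in four unknowns, with $\gamma=1$.

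\smallskip

\emph{Case 2: fewer than $\lambda^2/40$ quadruples have $z=0$.}
Let $\fm\in\mathcal M$. By \eqref{eq:moduli}, Lemma \ref{lemm:quadruples} applies to the reduction map $L\to\O_K/\fm$. It gives at least $\lambda^2/20$ quadruples with $z\in\fm$, and at least $\lambda^2/40$ of them have $z\neq0$.

Letting $\fm$ vary, we obtain at least $Y^{0.22}Y^{0.94}/40$ pairs consisting of a modulus $\fm$ and a quadruple with $0\neq z\in\fm$. Each pair determines a cofactor $\fu=z\fm^{-1}$, and there are at most $Y^{1.11}$ possible cofactors. Hence one ideal $\fu$ is shared by at least
$$Y^{0.22+0.94-1.11}/40=Y^{0.05}/40\geq Y^{0.04}$$
pairs. We keep only these pairs.

Single out one of them, with first entry $a_0$ and sum $z_0$, and put $\gamma=z_0/a_0$. To each pair we attach
\begin{equation}\label{eq:solution}
(x_1,x_2,x_3,x_4)=\frac{\gamma}{z}\,(a,\ b,\ -a',\ -b'),
\end{equation}
which satisfies $x_1+x_2+x_3+x_4=\gamma$. It remains to check four points.

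\smallskip

$(a)$ \emph{The $x_i$ lie in $U_{K,M}$.} We have $x_1=(z_0/z)(a/a_0)$. The second factor is a ratio of elements of $L$. The first generates a quotient of two ideals of $\mathcal M$, because $z$ and $z_0$ have the same cofactor. So both factors lie in $U_{K,M}$. The other $x_i$ are treated in the same way.

\smallskip

$(b)$ \emph{The solution is nondegenerate.} Subsums with one, two or four terms are nonzero, by \eqref{eq:twoterms} and because $z\neq0$. If three terms had sum zero, then $z=\pm x$ for some $x\in L$. Then $\fm$ would divide $x\O_K=\fa_x\fb$. As $\fm$ is coprime to $\fa_x$, it would divide $\fb$. This contradicts $\N\fb<\N\fm$ in \eqref{eq:moduli}.

\smallskip

$(c)$ \emph{Different pairs give different solutions.} Suppose that two pairs give the same solution, and mark the data of the second with a tilde. By \eqref{eq:solution}, the second quadruple is $\xi$ times the first, where $\xi=\tilde z/z$. Comparing the first entries, and then the sums, gives
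$$\xi\O_K=\fa_{\tilde a}\,\fa_a^{-1}=\tilde\fm\,\fm^{-1}.$$
The middle expression involves only primes dividing blocks of $\mathcal B_1$, and the last only primes dividing blocks of $\mathcal B_2$. So both are trivial, which means that $\tilde\fm=\fm$ and $\fa_{\tilde a}=\fa_a$. By Lemma \ref{lemm:elements} $(ii)$ we get $\tilde a=a$. Thus $\xi=1$ and the pairs coincide.

\smallskip

$(d)$ \emph{The support of $\gamma$ is small.} A prime at which $\gamma$ has nonzero valuation divides $M$ or $\fu\fb$. At most $\omega(M)d$ primes divide $M$. By \eqref{eq:moduli} and \eqref{eq:cofactor} we have $\N(\fu\fb)\leq Y^3$, so at most $3\log_2Y=3wd\log_2P$ primes divide $\fu\fb$. This proves $(ii)$ with $C_0=\omega(M)+3w\log_2P$.
\qed

\subsection{Groups of given rank and $S$-units}

\begin{coro}\label{coro:rank}
There is an absolute constant $c>0$ with the following property. For every $k\geq4$ and all $r\geq r_0(k)$, some finitely generated group $\Gamma\subset\R^\times$ of rank at most $r$ contains at least $e^{cr}$ nondegenerate solutions of \eqref{eq:unit}. Consequently $\log A(k,r)\asymp_kr$ for every $k\geq4$.
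\end{coro}

\begin{proof}
Put $C_1=\omega(M)+1$, and let $d$ be the largest power of two with $C_1d\leq r-2(k-4)$. For large $r$ we have $d\geq2$ and $d\geq r/(3C_1)$. Take $K$ and $\gamma$ from Theorem \ref{theo:main}, and embed $K$ in $\R$. The group generated by $U_{K,M}$ and $\gamma$ has rank at most $C_1d$. Dividing by $\gamma$ gives at least $e^{c_0d}$ nondegenerate solutions of \eqref{eq:unit} in this group, with four unknowns.

Now apply Lemma \ref{lemm:split} $k-4$ times. The rank increases by at most $2(k-4)$, and at least $2^{4-k}e^{c_0d}$ solutions remain. This exceeds $e^{cr}$ for $c=c_0/(4C_1)$ and large $r$. The matching upper bound is the theorem of \cite{ESS}.
\end{proof}

\begin{coro}\label{coro:Sunits}
For every $k\geq4$ there is $c_k>0$ such that the following holds for all large $s$. There are a totally real field $K$ and a set $S$ of $s$ places of $K$, containing the infinite places, such that $x_1+\cdots+x_k=1$ has at least $e^{c_ks}$ nondegenerate solutions in $S$-units.
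\end{coro}

\begin{proof}
Take $K$ and $\gamma$ of degree $d$ from Theorem \ref{theo:main}. Let $S$ consist of the infinite places, the primes dividing $M$, the primes at which $\gamma$ has nonzero valuation, and the primes above the rational primes up to $2^k+1$. Then $|S|\leq C_kd$, where $C_k$ depends only on $k$. The solutions constructed in the proof of Corollary \ref{coro:rank} are $S$-units, and there are at least $2^{4-k}e^{c_0d}$ of them. Choose for $d$ the largest power of two with $C_kd\leq s$, and enlarge $S$ to have exactly $s$ elements.
\end{proof}

\begin{rema}
The constants are effective, but we have not tried to optimize them, and $c$ is very small. The degree of $K$ grows linearly with $s$. The results therefore say nothing new about $S$-unit equations over a fixed number field.
\end{rema}

\subsection{Comments}\label{section:comments}
Nothing in this last subsection is used in the proofs.

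Suppose that in \S\ref{section:parameters} we take $w$ close to $P^{1-\sigma}$. Then $L$ has about $Y^\sigma$ elements, and their sums have norm at most about $Y^2$. To make the discriminant negligible as in \eqref{eq:disc}, we need $\sigma<1/2$. This restriction comes from the term $n^2/4$ in Theorem \ref{theo:GS}.

Selecting a popular value of a sum of $k$ elements of $L$ requires $k\sigma>2$. This can be arranged for $k\geq5$, but not for $k=4$. The congruence step replaces the condition $4\sigma>2$ by
$$\sigma^2+4\sigma>2,$$
that is, by $\sigma>\sqrt6-2=0.449\ldots$, and we took $\sigma=0.48$.

For $k=3$, a random model for the relation $a+b+a'=b'$ in $L$ predicts about $Y^{4\sigma-2}$ solutions. Heuristically, then, these towers fall just short for three unknowns, and well short for two. We do not know whether $\log A(2,r)$ and $\log A(3,r)$ grow linearly in $r$.

\end{document}
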